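\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage[british]{babel}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{setup}[thm]{Set-up}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Cl}{Cl}
\newcommand{\univ}{\mathrm{univ}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\rhobar}{{\overline{\rho}}}
\newcommand{\chibar}{{\overline{\chi}}}

\begin{document}

\title{Dihedral Universal Deformations via Twisting}
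\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Deo and Wiese showed that an absolutely irreducible dihedral representation has a
dihedral universal deformation as soon as its first-order deformations are dihedral.
We give a short proof, valid for all primes including~$2$: the traces on the inducing
subgroup generate the deformation ring, and a quadratic twist then forces all other
traces to vanish. Besides the existence of the universal deformation, only the lemmas
of Hensel and Nakayama are needed. We also recover from this their Frattini criterion
and their theorem on relatively unramified Galois deformations.

MS Classification: 11F80 (primary), 11R29, 11R37
\end{abstract}

\section{Introduction}

Let $G$ be a profinite group, $\FF$ a finite field of characteristic~$p$, and
$$\rhobar: G \to \GL_2(\FF)$$
an absolutely irreducible representation. We suppose that $\rhobar$ is
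\emph{dihedral}, that is, induced from a character of an open subgroup of index~$2$.
Deo and Wiese~\cite{DW} studied when the universal deformation of $\rhobar$ inherits
this property. This note reproves their answers on two levels.

\begin{enumerate}[(1)]
\item \underline{Representation theory.}
The question is decided by the deformations to $\FF[X]/(X^2)$. A simpler proof of this
theorem is our main purpose.

\item \underline{Number theory.}
For Galois representations, the deformations to $\FF[X]/(X^2)$ can be controlled by a
class group and by local conditions.
\end{enumerate}

\subsection{Representation theory results}

Assume Mazur's condition $\Phi_p$: each open subgroup of $G$ has only finitely many
continuous homomorphisms to~$\FF_p$. By \cite[\S1.2]{M}, there is then a universal
deformation $\rho^\univ: G \to \GL_2(R^\univ)$ over a complete Noetherian local
$W(\FF)$-algebra with residue field~$\FF$. Put $\fn = (\fm_{R^\univ}^2,p)$.
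A deformation to a ring $A$ is \emph{infinitesimal} if $(\fm_A^2,p)=0$, and of
\emph{first order} if $A=\FF[X]/(X^2)$.

\begin{thm}[{\cite[Theorem 1.4]{DW}}]\label{thm:main}
\begin{enumerate}[(a)]
\item Each of the following conditions implies the other three:
\begin{enumerate}[(i)]
\item $\rho^\univ$ is dihedral;
\item all first-order deformations of $\rhobar$ are dihedral;
\item all infinitesimal deformations of $\rhobar$ are dihedral;
\item $\rho^\univ \bmod \fn$ is dihedral.
\end{enumerate}
\item Suppose that they hold. Let $H$ be a subgroup of index~$2$ from which
$\rho^\univ$ is induced, and write $\rhobar \cong \Ind_H^G(\chibar)$. Then $R^\univ$
is also the universal deformation ring of~$\chibar$. If
$\prod_{i=1}^n \ZZ/p^{e_i}\ZZ \times \ZZ_p^r$ is the largest abelian pro-$p$ quotient
of~$H$, then
$$R^\univ \cong W(\FF)[[X_1,\dots,X_{n+r}]]\big/
\big((1+X_i)^{p^{e_i}}-1 : 1\le i\le n\big).$$
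\end{enumerate}
\end{thm}

No restriction is placed on $p$ or on the projective image of~$\rhobar$, and in (ii)
and (iii) the inducing subgroup may depend on the deformation. Our argument also
covers the variant over a $p$-adic field, \cite[Theorem 2.19]{DW}; see
Remark~\ref{rem:char0}.

The idea is the following. Write $T = \tr\rho^\univ$. Being induced from $H$ means
that the trace vanishes outside~$H$. If this holds to first order, then the elements
$T(h)$ with $h \in H$ already generate~$R^\univ$. Now twist $\rho^\univ$ by the
character of $G/H$ with values $1$ and~$u$, where $u^2=1$. The twist fixes these
generators, so it fixes every trace. But outside $H$ it multiplies the trace by~$u$.
Hence $(u-1)T(g)=0$ for $g\notin H$. To conclude that $T(g)=0$, take $u=-1$ if $p$ is
odd, and adjoin $u$ formally if $p=2$.

The closest earlier work consists of the two proofs in~\cite{DW}. The first uses
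coprime actions on Frattini quotients, classifies the indecomposable modules occurring
in them, and realises group extensions by deformations after computing the
relevant~$H^2$. The second and shorter one, in the appendix to their Section~2,
describes $R^\univ[\rho^\univ(H)]$ by a result of Bella\"iche on generalised matrix
algebras. It extracts a non-split extension of characters from this algebra and turns
it into a deformation by Shapiro's lemma. To reduce to a single subgroup~$H$, it
refers to the proof of \cite[Lemma 2.17]{DW}, which rests on the Frattini criterion.
None of these steps occurs below. In particular, we use no cohomology, and we never
have to construct a non-dihedral deformation.

The individual tools are known. For odd~$p$, the twisting involution is a standard
device in the deformation theory of induced representations; see Hida \cite{H1,H2} and
Cho--Vatsal~\cite{CV}. In that case Proposition~\ref{prop:twist} may well be familiar
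to experts. For $p=2$, twisting by characters with values in the group scheme $\mu_2$
is borrowed from Khare and Wintenberger~\cite{KW}, who use it for patching; see also
Allen~\cite{A}. Recognising induced representations by their traces is classical (for
a version over rings with $2$ invertible, compare \cite[Lemma 2.10]{C}). The passage
from (a) to (b) is the usual one, as in \cite{DW} or \cite[\S2.3]{CS}. Our
contribution is the way these tools combine to prove~(a), together with the
elementary choice of $H$ in Lemma~\ref{lem:common}.

The Frattini criterion, from which \cite{DW} starts, becomes a consequence. Its
original proof is already short, and we include it only for completeness. For a lift
$\rho$ of $\rhobar=\Ind_H^G(\chibar)$, consider the pro-$p$ group
$\Gamma=\rho(\ker\rhobar)$ and its Frattini subgroup
$\Phi(\Gamma)=\overline{\Gamma^p[\Gamma,\Gamma]}$. The Schur--Zassenhaus theorem
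gives $\rho(H)=\Gamma\rtimes\Delta$ with $\Delta\cong\rhobar(H)$.

\begin{cor}[{\cite[Theorem 1.1]{DW}}]\label{cor:frattini}
Even without $\Phi_p$, these conditions are equivalent:
(i) $\rho$ is induced from a lift of~$\chibar$;
(ii) $\Delta$ centralises~$\Gamma$;
(iii) $\Delta$ centralises $\Gamma/\Phi(\Gamma)$.
\end{cor}

\subsection{Number theory results}\label{sec:intro-nt}

Let $L/K$ be a quadratic extension of number fields, and let
$\rhobar=\Ind_{G_L}^{G_K}(\chibar)$ be absolutely irreducible. Denote by $M^\rhobar$
and $M$ the fields cut out by $\rhobar$ and by its projectivisation, and by $\Cl(M)$
the class group of~$M$. Put $I=\Ind_{G_L}^{G_K}(\chibar/\chibar^\sigma)$, where
$\chibar^\sigma$ is the conjugate character. This is a representation of $\Gal(M/K)$
over~$\FF$.

For a finite set $S$ of places of~$K$, let $M^\rhobar(S)$ be the largest extension of
$M^\rhobar$ unramified away from~$S$. Let $\rho_S^\univ$ be the universal deformation
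of $\rhobar$ for the group $\Gal(M^\rhobar(S)/K)$. The set $S_0$ of exceptional primes
is recalled in Set-up~\ref{setup:nt}.

\begin{thm}[{\cite[Theorem 1.5]{DW}}]\label{thm:nt}
Suppose that $S$ contains the archimedean places, but no prime above $p$ and no prime
of~$S_0$. Suppose further that $p$ is odd or $M$ is totally imaginary. If
$$\Hom_{\FF_p[\Gal(M/K)]}\big(\Cl(M)/p\Cl(M),\,I\big)=0,$$
then $\rho_S^\univ$ is induced from~$G_L$.
\end{thm}

In \cite{DW} the module $I$ is taken over its field of definition. Ours is a direct
sum of copies of theirs, so the hypotheses agree.

\subsection{Notation and conventions}

We write $\calC$ for the category of complete Noetherian local $W(\FF)$-algebras $A$
with residue field~$\FF$, and $\fm_A$ for the maximal ideal. Representations and
characters are continuous. A deformation is a lift of $\rhobar$ up to conjugation by
$1+M_2(\fm_A)$. By Schur's lemma, isomorphic lifts define the same deformation.

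Let $H$ be open of index~$2$ in~$G$. We call $\rho:G\to\GL_2(A)$ \emph{induced
from~$H$} if $\rho\cong\Ind_H^G(\chi)$ for some $\chi:H\to A^\times$. Equivalently, in
a suitable basis $\rho$ is diagonal on $H$ and antidiagonal outside~$H$. This property
is preserved by any change of coefficient ring.

\section{Representation theory}\label{sec:rep}

We first express the property of being induced through traces, then select the
subgroup, and finally twist.

\begin{setup}\label{setup:rep}
Let $\rhobar=\Ind_H^G(\chibar)$, fix $\sigma\in G\setminus H$, and put
$f^\sigma(h)=f(\sigma h\sigma^{-1})$ for any function $f$ on~$H$. We use a basis
$e_1,e_2$ in which $\rhobar|_H=\diag(\chibar,\chibar^\sigma)$ and $\rhobar$ is
antidiagonal outside~$H$. As $\rhobar(G)$ is not commutative, we can fix $h_0\in H$
with
$$\rhobar(h_0)=\diag(\alpha,\beta),\qquad \alpha\neq\beta.$$
\end{setup}

\subsection{Characterisation of dihedral lifts by traces}

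\begin{lem}\label{lem:trace}
For $A\in\calC$ and a lift $\rho:G\to\GL_2(A)$ of~$\rhobar$, these conditions are
equivalent:
\begin{enumerate}[(i)]
\item $\rho\cong\Ind_H^G(\chi)$ for a lift $\chi$ of~$\chibar$;
\item $\tr\rho$ vanishes outside~$H$;
\item $\rho(H)$ is commutative.
\end{enumerate}
They hold for every lift induced from~$H$, and the character $\chi$ in (i) is unique.
\end{lem}

Condition (iii) is needed only for Corollary~\ref{cor:frattini} and
Theorem~\ref{thm:nt}.

\begin{proof}
A representation induced from $H$ visibly satisfies (ii) and~(iii). Conversely, by
Hensel's lemma the characteristic polynomial of $\rho(h_0)$ has unique roots $a,b$
lifting $\alpha,\beta$, and $a-b$ is a unit. The vectors $(\rho(h_0)-b)e_1/(a-b)$ and
$(\rho(h_0)-a)e_2/(b-a)$ are eigenvectors lifting $e_1$ and~$e_2$. We may therefore
assume that
\begin{equation}\label{eq:diag}
\rho(h_0)=\diag(a,b).
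\end{equation}
Let $g\notin H$, and let $x,y$ be the diagonal entries of~$\rho(g)$.

Under (ii), the traces at $g$ and $h_0g$ give $x+y=ax+by=0$. Under (iii),
$\rho(gh_0g^{-1})$ commutes with $\rho(h_0)$, so it equals $\diag(b',a')$ with $a',b'$
lifting $\alpha,\beta$. The identity $\rho(g)\rho(h_0)=\diag(b',a')\rho(g)$ then gives
$(a-b')x=(b-a')y=0$.

In both cases $x=y=0$. Every element of $H$ is a product of two elements outside~$H$,
so $\rho(H)$ is diagonal, and (i) follows. Finally, $\chi$ is necessarily the
character of $H$ on $\ker(\rho(h_0)-a)$.
\end{proof}

\subsection{The choice of the subgroup}

\begin{setup}\label{setup:univ}
Assume also $\Phi_p$, and abbreviate $R=R^\univ$ and $T=\tr\rho^\univ$. We have
$R/\fn=\FF\oplus V$, where $V=\fm_R/\fn$ has square zero. The morphisms
$R\to\FF[X]/(X^2)$ factor through $R/\fn$, and they are the maps
$$f_\lambda: t+v\mapsto t+\lambda(v)X,\qquad \lambda\in V^*.$$
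The first-order deformations are thus the $\rho_\lambda=f_\lambda\circ\rho^\univ$.
By universality, different $\lambda$ give different deformations.
\end{setup}

\begin{lem}\label{lem:common}
If all first-order deformations are dihedral, then they are all induced from one and
the same subgroup.
\end{lem}

\begin{proof}
Call an open subgroup of index~$2$ \emph{inducing} if $\rhobar$ is induced from it.
Let $\Sigma=\{g\in G: T(g)\notin\fn\}$. By Lemma~\ref{lem:trace}, it is enough to find
an inducing subgroup containing~$\Sigma$.

Any two elements $g,g'\in\Sigma$ lie in a common inducing subgroup. Indeed, each of
the equations $f_\lambda(T(g))=0$ and $f_\lambda(T(g'))=0$ defines either the empty
set or a proper subspace of~$V^*$, and two such sets cannot cover~$V^*$. So some
$\rho_\lambda$ has non-zero trace at $g$ and at~$g'$. A subgroup from which this
$\rho_\lambda$ is induced contains both.

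If $\Sigma\subseteq H$, we are done. Otherwise take $g_0\in\Sigma\setminus H$, and let
$H'$ be the preimage in $G$ of the centraliser of $\rhobar(g_0)$. Since $\rhobar(g_0)$
is antidiagonal, $h_0\notin H'$. An inducing subgroup containing $g_0$ has commutative
image under~$\rhobar$, so it lies in~$H'$; having index~$2$, it equals~$H'$. Applying
the previous paragraph to the pairs $g_0,g$ shows that $H'$ is inducing and
contains~$\Sigma$.
\end{proof}

\subsection{Twisting the universal deformation}

\begin{prop}\label{prop:twist}
If all first-order deformations are induced from~$H$, then so is $\rho^\univ$.
\end{prop}

\begin{proof}
\emph{Step 1: $T(H)$ topologically generates the $W(\FF)$-algebra~$R$.}
By Nakayama's lemma, it suffices that $T(H)$ generates $R/\fn=\FF\oplus V$. So we
suppose that $f_\lambda(T(H))\subseteq\FF$, and must show that $\lambda=0$. By
Lemma~\ref{lem:trace}, $\rho_\lambda$ is induced from $\chibar\cdot(1+Xc)$ for a
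homomorphism $c:H\to\FF$. Our supposition says that
$\chibar c+\chibar^\sigma c^\sigma=0$. At $h_0^jh$ this reads
$$\alpha^j\,\chibar(h)\big(c(h)+jc(h_0)\big)
+\beta^j\,\chibar^\sigma(h)\big(c^\sigma(h)+jc^\sigma(h_0)\big)=0.$$
The sequences $\alpha^j,j\alpha^j,\beta^j,j\beta^j$ are linearly independent: their
terms for $0\le j\le3$ have determinant $\alpha\beta(\alpha-\beta)^4$. Hence $c(h)=0$
for all $h\in H$. Thus $\rho_\lambda\cong\rho_0$, and $\lambda=0$.

\emph{Step 2: the twist.}
If $p>2$, put $B=R$ and $u=-1$. If $p=2$, put $B=R[u]/(u^2-1)=R\oplus Ru$. This ring
lies in~$\calC$, because it is finite over $R$ and $B/\fm_RB=\FF[u]/(u-1)^2$. In
either case, $u^2=1$, and $(u-1)r=0$ with $r\in R$ implies $r=0$.

Let $\epsilon:G\to B^\times$ be the character equal to $1$ on $H$ and to $u$
elsewhere. After conjugation by $\diag(1,u)$, the representation
$\epsilon\otimes\rho^\univ$ is a lift of~$\rhobar$. By universality there is a
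morphism $\theta:R\to B$ with
$$\theta(T(g))=\epsilon(g)\,T(g)\qquad\text{for all } g\in G.$$
On $T(H)$ the map $\theta$ agrees with the inclusion $R\subseteq B$, so by Step~1 it
is the inclusion. For $g\notin H$ we obtain $T(g)=uT(g)$, whence $T(g)=0$. Now apply
Lemma~\ref{lem:trace}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) Change of coefficient ring gives (i)$\Rightarrow$(iii) and (iv)$\Rightarrow$(ii),
and (iv) is a special case of~(iii). Lemma~\ref{lem:common} and
Proposition~\ref{prop:twist}, applied to the subgroup that the lemma provides, give
(ii)$\Rightarrow$(i).

(b) Every deformation is now induced from~$H$. By Lemma~\ref{lem:trace}, induction is
therefore a bijection, natural in $A\in\calC$, from the lifts of $\chibar$ to the
deformations of~$\rhobar$. So $R^\univ$ represents the lifts of~$\chibar$. Division by
the Teichm\"uller lift identifies these with the characters $H\to1+\fm_A$. As
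$1+\fm_A$ is an abelian pro-$p$ group, such a character amounts to elements
$x_1,\dots,x_{n+r}\in\fm_A$ with $(1+x_i)^{p^{e_i}}=1$ for $i\le n$. This is the
stated presentation.
\end{proof}

\begin{rem}
Step~1 can be shortened by quoting the general fact that $T(G)$ topologically
generates~$R$ (see \cite[\S1.8]{M}). By hypothesis every $f_\lambda$ kills
$T(G\setminus H)$, so these elements lie in $\fn$ and are redundant as generators.
\end{rem}

\begin{rem}\label{rem:char0}
Let $\rhobar$ instead take values in $\GL_2(E)$, with $E/\QQ_p$ finite, and deform it
to Artinian local $E$-algebras with residue field~$E$. Under $\Phi_p$ this functor is
pro-represented by a complete Noetherian local $E$-algebra \cite[Lemma 9.3]{K}. The
proof of (a) nowhere uses that $\FF$ is finite. It applies word for word with $E$ in
place of $\FF$ and $W(\FF)$, with $\fm^2$ in place of $(\fm^2,p)$, and with $B=R$,
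$u=-1$. This proves \cite[Theorem 2.19]{DW}.
\end{rem}

\begin{rem}
The choice of $H$ in (b) matters. Let $p$ be odd, $\sqrt{-1}\in\FF$, and let $G$ be
dihedral of order~$8p$. The two-dimensional irreducible representation of its quotient
of order~$8$ is induced from each of the three subgroups of index~$2$. By
Lemma~\ref{lem:trace}, $\rho^\univ$ is induced from the cyclic one, so
$R^\univ\cong W(\FF)[\ZZ/p\ZZ]$. The characters of the other two subgroups have
deformation ring~$W(\FF)$.
\end{rem}

\subsection{The Frattini criterion}

\begin{proof}[Proof of Corollary~\ref{cor:frattini}]
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are clear. Assume (iii), so
that $\rho(H)/\Phi(\Gamma)$ is commutative. Let $A$ be the coefficient ring of~$\rho$.
For $n\ge1$, regard $\rhobar$ as a representation of the image $G_n$ of
$\rho\bmod\fm_A^n$. This group is finite and so satisfies~$\Phi_p$.

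A first-order lift for $G_n$ sends $\Gamma$ into the elementary abelian $p$-group
$1+XM_2(\FF)$, and hence kills~$\Phi(\Gamma)$. It is therefore commutative on~$H$,
and induced from the image of $H$ by Lemma~\ref{lem:trace}.
Proposition~\ref{prop:twist} for $G_n$ now gives $\tr\rho(g)\in\fm_A^n$ for
$g\notin H$. As $n$ is arbitrary, Lemma~\ref{lem:trace} yields~(i).
\end{proof}

\section{Relatively unramified Galois deformations}\label{sec:nt}

We turn to Theorem~\ref{thm:nt}. The use of class field theory and the local case
distinction are those of \cite[\S3]{DW}. Here they are applied directly to a
first-order lift.

\begin{setup}\label{setup:nt}
Keep the notation of \S\ref{sec:intro-nt}. The character $\psi=\chibar/\chibar^\sigma$
embeds $C=\Gal(M/L)$ into~$\FF^\times$. We choose $h_0\in G_L$ so that it maps to a
generator of~$C$. We realise $I$ as the antidiagonal matrices in $M_2(\FF)$, under
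conjugation by~$\rhobar$. Thus $C$ acts on the two coordinate lines of $I$ by $\psi$
and~$\psi^{-1}$. The elements of $\Gal(M/K)$ outside $C$ have order~$2$ and exchange
these lines.

For a prime $v\nmid p$ of $K$ and a prime $w\mid v$ of~$M$, put $D=\Gal(M_w/K_v)$, and
let $\omega$ be the mod~$p$ cyclotomic character of~$G_{K_v}$. By definition,
$v\in S_0$ if $\mu_p\subseteq M_w$ and one of the following holds:
\begin{enumerate}[(1)]
\item $v$ splits in $L$, and $\psi|_D=\omega^{\pm1}$;
\item $v$ does not split in $L$, and $|D|=2$;
\item $v$ ramifies in $L$, $D\cong(\ZZ/2\ZZ)^2$, and $[K_v(\mu_p):K_v]=2$.
\end{enumerate}
\end{setup}

\begin{lem}\label{lem:local}
Let $v\nmid p$ be a prime of~$K$. If $G_{K_v}$ acts through $\omega$ on some non-zero
$y\in I$, then $v\in S_0$.
\end{lem}

\begin{proof}
Since $G_{M_w}$ acts trivially on~$I$, we have $\mu_p\subseteq M_w$. If $v$ splits
in~$L$, then $D\subseteq C$, and a non-zero coordinate of $y$ gives~(1).

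Otherwise some element of $D$ exchanges the coordinate lines, so both coordinates of
$y$ are non-zero. Then $\psi=\omega=\psi^{-1}$ on $D\cap C$, and so $|D\cap C|\le2$.
If $D\cap C$ is trivial, (2) holds. If not, then $D\cong(\ZZ/2\ZZ)^2$, and $\omega$ is
a quadratic character that is non-trivial on $D\cap C$. Thus $K_v(\mu_p)$ is the
unramified quadratic extension of~$K_v$, and it differs from~$LK_v$. Hence $v$
ramifies in~$L$, and (3) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nt}]
Only finitely many places ramify in $M^\rhobar(S)/K$, so its Galois group
satisfies~$\Phi_p$ (see \cite[\S1.1]{M}). Let $\rho=(1+Xc)\rhobar$ be a first-order
lift for this group, viewed as a representation of~$G_K$. As in \eqref{eq:diag}, we
may take $\rho(h_0)$ to be diagonal. By Proposition~\ref{prop:twist} and
Lemma~\ref{lem:trace}, it suffices to show that $\rho(G_L)$ is diagonal. Since $h_0$
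and $G_M$ generate~$G_L$, we need only prove that the antidiagonal part
$z:G_M\to I$ of $c|_{G_M}$ is zero.

As $\rhobar$ is scalar on~$G_M$, the map $z$ is a $G_K$-equivariant homomorphism. We
claim that it kills the inertia group $J_w\subseteq G_M$ at every place $w$ of~$M$.
Let $v$ be the place of $K$ below~$w$.
\begin{itemize}
\item If $v\notin S$, then $z$ kills $J_w\cap\ker\rhobar$. This subgroup has index
prime to $p$ in~$J_w$, because $\rhobar(G_M)\subseteq\FF^\times$.
\item If $v$ is archimedean, then $J_w$ has order prime to $p$ by hypothesis.
\item If $v\in S$ is finite, then $v\nmid p$. By the structure of tame inertia, the
largest elementary abelian $p$-quotient of $J_w$ is $\mu_p$ as a $G_{K_v}$-module.
So $G_{K_v}$ acts on $z(J_w)$ through~$\omega$. As $v\notin S_0$,
Lemma~\ref{lem:local} gives $z(J_w)=0$.
\end{itemize}
By class field theory, $z$ factors through an equivariant map $\Cl(M)/p\Cl(M)\to I$.
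By hypothesis this map is zero.
\end{proof}

\end{document}
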